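\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\EuScript D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{HH}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Singular Hochschild Cohomology and\\ the Augmented Bar Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Wang's theorem that the singular Hochschild cohomology $\HH^*_{\sg}(A,A)$ of a $k$-projective algebra $A$ is a Gerstenhaber algebra. The augmented bar resolution of $A$ is an acyclic dg algebra, and we show that its Hochschild cochains of finite arity compute $\HH^*_{\sg}(A,A)$. The Gerstenhaber identities are then the classical ones. We also prove that the resulting bracket is Wang's.
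\end{abstract}

\section{Introduction}

Let $k$ be a commutative ring and let $A$ be a unital $k$-algebra whose underlying $k$-module is projective. Put $A^e=A\otimes_kA^{\op}$. The graded endomorphism algebra of $A$ in the derived category $\DD^b(A^e)$ is the Hochschild cohomology $\HH^*(A,A)$, on which Gerstenhaber \cite{Ger} found a Lie bracket of degree $-1$ compatible with the product. Dividing $\DD^b(A^e)$ by the bounded complexes of projective bimodules gives the singular category $\DD_{\sg}(A^e)$ (cf.\ \cite{Bu,Orl}). The graded endomorphisms of $A$ in this quotient form the singular Hochschild cohomology,
$$\HH^i_{\sg}(A,A):=\Hom_{\DD_{\sg}(A^e)}(A,A[i]),\qquad i\in\Z.$$
Our purpose is to give a simple proof of the main theorem of Wang's paper \cite{Wa1}.

\begin{thm}[=Theorems \ref{thm-main} and \ref{thm-compare}]\label{thm-intro}
The Yoneda product and the bracket defined in \cite[Section 4]{Wa1} make $\HH^*_{\sg}(A,A)$ a Gerstenhaber algebra.
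\end{thm}

In \cite{Wa1} the Jacobi identity and the Leibniz rule are checked by a long case analysis of a new operation on cochains with values in syzygies. Wang later gave a second proof over a field \cite{Wa2}, by constructing an action of the cellular chains of the spineless cacti operad on a singular Hochschild cochain complex. The resulting brace operations are studied further in \cite{CLW}. Both proofs build new operations and then establish their identities.

We avoid this step by changing the algebra. Adjoin freely to $A$ an element $\eps$ of degree $-1$, and put
$$E:=A\langle\eps\rangle,\qquad d\eps=1,\qquad dA=0.$$
As a complex, $E$ is the augmented bar resolution of $A$. It is acyclic, so its usual Hochschild cohomology is zero. The usual Hochschild complex is a product over all arities. Let $C_c(E,E)$ be the corresponding direct sum.

\begin{thm}[=Propositions \ref{prop-sg} and \ref{prop-res}]\label{thm-intro2}
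There is a canonical isomorphism of graded algebras
$$H^*(C_c(E,E))\cong\HH^*_{\sg}(A,A).$$
\end{thm}

The left hand side is a Gerstenhaber algebra by Gerstenhaber's own formulas, so no identity remains to be checked. Theorem \ref{thm-intro2} rests on two elementary facts: the truncations of $E$ are shifted syzygies of $A$, and $E$ is free over $A$ on one generator. Sections \ref{sec-sg} and \ref{sec-ger} construct the Gerstenhaber structure in this way. Section \ref{sec-compare} is needed only to recognize the bracket as Wang's. No result of \cite{Wa1,Wa2} is used.

The dg algebra $E$ is the one-object case of Drinfeld's dg quotient \cite{Dr}. The direct sum complex is that of Hochschild cohomology of the second kind, studied by Polishchuk and Positselski \cite{PP}. The extension of cochains in Section \ref{sec-compare} adapts a formula of Lyubashenko and Ovsienko \cite[Section 2]{LO}. We have not found Theorem \ref{thm-intro2} in the literature. The closest result we know is due to Keller \cite{Kel}, who identifies the graded algebra $\HH^*_{\sg}(A,A)$ with the Hochschild cohomology of the dg singular category of $A$, under noetherian and smoothness hypotheses. For split finite dimensional algebras, Xi and Zhang \cite{XZ} lift this to an isomorphism of $B_\infty$-algebras, starting from the structure of \cite{Wa2}. Gerstenhaber structures on the extension algebra of the unit in a monoidal category are constructed in \cite{LV,VW}.

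Throughout, $\otimes$ means $\otimes_k$, and $a_{i,j}$ stands for $a_i\otimes\cdots\otimes a_j$. Differentials have degree $1$, and tensor products of graded maps obey the Koszul sign rule. As in \cite{Wa1}, no finiteness condition is imposed on modules, and a perfect complex is an object isomorphic to a bounded complex of projectives.

\section{Preliminaries}

This section fixes the signs and states the classical results that we use.

\begin{defn}
A Gerstenhaber algebra is a unital graded commutative algebra $H$ with a bracket of degree $-1$ which makes $H[1]$ a graded Lie algebra and satisfies
\begin{equation}\label{eq-leibniz}
[\alpha,\beta\gamma]=[\alpha,\beta]\gamma+(-1)^{(|\alpha|-1)|\beta|}\beta[\alpha,\gamma].
\end{equation}
\end{defn}

In $\DD^b(A^e)$ and $\DD_{\sg}(A^e)$ we regard a morphism $X\to Y[N]$ as a morphism $X\to Y$ of degree $N$. Such morphisms are composed by the Yoneda product $\alpha\beta=\alpha[|\beta|]\circ\beta$.

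\begin{rem}
The Leibniz rule is written in \cite{Wa1} in the form that (\ref{eq-leibniz}) takes when the Yoneda product is read in the opposite order. This order corresponds to the cup product without Koszul sign on $\HH^*(A,A)$.
\end{rem}

Let $\pi:B\to A$ be the bar resolution. Thus $B^{-m}=A\otimes A^{\otimes m}\otimes A$, and $d_B$ is the alternating sum of the multiplications of adjacent factors. The terms of $B$ are projective bimodules, and $\pi$ is a homotopy equivalence of right $A$-modules. The diagonal
$$\Delta:B\to B\otimes_AB,\qquad \Delta(a_{0,m+1})=\sum_{i=0}^m(a_{0,i}\otimes1)\otimes_A(1\otimes a_{i+1,m+1}),$$
is a chain map with $(\pi\otimes\id)\Delta=\id$.

Let $S$ be a dg algebra and $R\subset S$ a dg subalgebra. Write $sS$ for the graded module $S$ with degrees lowered by one. The cochains of finite arity are
$$C_c^N(R,S):=\bigoplus_{n\geq0}\Hom^{N-1}_k\big((sR)^{\otimes n},sS\big).$$
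We call $n$ the arity, and write $|F|=N$ for $F\in C^N_c(R,S)$. The dg algebra structure is recorded by the cochain $b=b_1+b_2$, where
$$b_1(sx)=s(dx),\qquad b_2(sx\otimes sy)=(-1)^{|x|}s(xy).$$
The first two braces are the sums over all possible insertions,
$$F\{G\}=\sum F(\id^{\otimes i}\otimes G\otimes\id^{\otimes j}),\qquad
F\{G,H\}=\sum F(\id^{\otimes i}\otimes G\otimes\id^{\otimes j}\otimes H\otimes\id^{\otimes l}).$$
The complex $C_c(R,S)$ is a dg algebra, with differential and product
$$\partial=\partial_1+\partial_2,\qquad \partial_iF=b_i\{F\}-(-1)^{|F|-1}F\{b_i\},\qquad F\cup G=(-1)^{|F|}b_2(F\otimes G).$$
Here $\partial_1$ preserves the arity. The map $\partial_2$ raises it by one, and is the Hochschild differential of the underlying graded algebras. For $R=S$ put
$$[F,G]=F\{G\}-(-1)^{(|F|-1)(|G|-1)}G\{F\},$$
so that $\partial=[b,-]$.

\begin{thm}[\cite{Ger}; for dg algebras see \cite{GJ,GV}]\label{thm-classical}
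For every dg algebra $S$, the bracket makes $C_c(S,S)[1]$ a dg Lie algebra, and cocycles $F,G,H$ satisfy
\begin{align*}
F\cup G-(-1)^{|F||G|}G\cup F&=(-1)^{|F|-1}\partial(F\{G\}),\\
[F,G\cup H]-[F,G]\cup H-(-1)^{(|F|-1)|G|}G\cup[F,H]&=(-1)^{|F|+|G|-1}\partial(F\{G,H\}).
\end{align*}
Hence $H^*(C_c(S,S))$ is a Gerstenhaber algebra.
\end{thm}

These cochain identities are usually stated in the full Hochschild complex. They hold in $C_c(S,S)$ because this subspace contains $b$ and is closed under braces.

We also need two general properties of a Verdier quotient $\mathcal T/\mathcal P$ (cf.\ \cite[Section 2.1]{Nee}). Every morphism in the quotient has the form $t^{-1}u$, where $u$ and $t$ are morphisms of $\mathcal T$ and the cone of $t$ lies in $\mathcal P$. A morphism of $\mathcal T$ becomes zero in the quotient if and only if it factors through an object of $\mathcal P$.

\section{Singular Hochschild cohomology}\label{sec-sg}

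Let $E=A\langle\eps\rangle$ be the free product of the $k$-algebras $A$ and $k[\eps]$, with $|\eps|=-1$, $d\eps=1$ and $dA=0$. We identify $E^{-p}$ with $A^{\otimes p+1}$ by sending $a_0\eps a_1\cdots\eps a_p$ to $a_{0,p}$. Then
$$E=(\cdots\to A^{\otimes3}\to A^{\otimes2}\to A)$$
is the augmented bar resolution. The map $h(x)=(-1)^{|x|}x\eps$ satisfies $dh+hd=\id$. Put
$$E_{(p)}:=E^{-p}\oplus\cdots\oplus E^0,\qquad \Omega^p:=\Ker(d|_{E^{-p}}).$$
The subcomplexes $E_{(p)}$ satisfy $E_{(p)}E_{(q)}\subset E_{(p+q)}$, and have the following two properties.
\begin{enumerate}
\item[(a)] The inclusion $\iota_p:A=E_{(0)}\to E_{(p)}$ is invertible in $\DD_{\sg}(A^e)$. Indeed, its cokernel is a bounded complex of projective bimodules.
\item[(b)] If $P$ is perfect and $N\in\Z$, then $\Hom_{\DD^b(A^e)}(P,E_{(p)}[N])=0$ for all large $p$. Indeed, $E_{(p)}$ is quasi-isomorphic to $\Omega^p[p]$, and $P$ may be taken to be a bounded complex of projectives.
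\end{enumerate}

Dropping the symbols $s$, we view a cochain of $C_c(A,E)$ of arity $m$ and degree $m-p$ as a map $f:A^{\otimes m}\to E^{-p}$, and extend it to a bimodule map $B^{-m}\to E^{-p}$. The definitions give $\partial_1f=df$ and
\begin{equation}\label{eq-diff}
\begin{split}
(\partial_2f)(a_{1,m+1})={}&(-1)^{m-p-1}\Big(a_1f(a_{2,m+1})+\sum_{i=1}^m(-1)^if(a_{1,i-1}\otimes a_ia_{i+1}\otimes a_{i+2,m+1})\Big)\\
&+(-1)^pf(a_{1,m})a_{m+1}.
\end{split}
\end{equation}
In other words, $\partial f=df-(-1)^{|f|}fd_B$. For $g$ of arity $n$ they give
\begin{equation}\label{eq-cup}
(f\cup g)(a_{1,m+n})=(-1)^{m|g|}f(a_{1,m})g(a_{m+1,m+n}).
\end{equation}
A cochain has only finitely many components, so $C_c(A,E)$ is the union of the Hom complexes $\Hom_{A^e}(B,E_{(p)})$. Therefore
$$H^N(C_c(A,E))=\varinjlim_p\Hom_{\DD^b(A^e)}(A,E_{(p)}[N]).$$
By (a), we obtain a well-defined map
$$\Psi:H^*(C_c(A,E))\to\HH^*_{\sg}(A,A),\qquad \Psi(f)=\iota_p^{-1}f\pi^{-1}\quad\text{for a cocycle }f:B\to E_{(p)}.$$
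The bijectivity of $\Psi$ is a form of the familiar description of singular morphisms by syzygies (cf.\ \cite[Proposition 3.1]{Wa1}, \cite{Kel}). We include the proof.

\begin{prop}\label{prop-sg}
The map $\Psi$ is an isomorphism of graded algebras.
\end{prop}

\begin{proof}
Write an element of $\HH^N_{\sg}(A,A)$ as $t^{-1}u$, with $u:A\to Y$ and a triangle
$$P\to A[N]\xrightarrow{\,t\,}Y\to P[1]$$
in which $P$ is perfect. For large $p$ the composite $P\to A[N]\to E_{(p)}[N]$ vanishes by (b). Hence $\iota_p[N]=vt$ for some $v$, and $t^{-1}u=(\iota_p[N])^{-1}vu$. So $\Psi$ is surjective.

If $A\to E_{(p)}[N]$ becomes zero in $\DD_{\sg}(A^e)$, it factors through a perfect complex. By (b), its composite with $E_{(p)}[N]\to E_{(p')}[N]$ vanishes for large $p'$. So $\Psi$ is injective.

Clearly $\Psi(1)=\id_A$. Let $f:B\to E_{(p)}$ and $g:B\to E_{(q)}$ be cocycles. Consider the closed map
$$\lambda:B\otimes_AE_{(q)}\to E_{(p+q)},\qquad x\otimes y\mapsto f(x)y,$$
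and the quasi-isomorphism $\pi'=\pi\otimes\id:B\otimes_AE_{(q)}\to E_{(q)}$. By (\ref{eq-cup}) we have $f\cup g=\lambda(\id\otimes g)\Delta$. Since $\pi'(\id\otimes g)\Delta=g$, it follows that $f\cup g=\lambda\pi'^{-1}g$ in $\DD^b(A^e)$. On the subcomplex $B=B\otimes_AE_{(0)}$, the maps $\lambda$ and $\pi'$ restrict to $f$ and $\pi$. Hence $\iota_{p+q}^{-1}\lambda\pi'^{-1}\iota_q=\Psi(f)$ in $\DD_{\sg}(A^e)$, and
\[
\Psi(f\cup g)=(\iota_{p+q}^{-1}\lambda\pi'^{-1}\iota_q)(\iota_q^{-1}g\pi^{-1})=\Psi(f)\Psi(g).\qedhere
\]
\end{proof}

\section{Gerstenhaber algebra structure on singular Hochschild cohomology}\label{sec-ger}

Restricting the arguments of a cochain to $A$ defines a morphism of dg algebras
$$\rho:C_c(E,E)\to C_c(A,E).$$
It is surjective, because $A^{\otimes n}$ is the degree zero summand of $E^{\otimes n}$. The goal of this section is the following theorem.

\begin{thm}\label{thm-main}
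There is a unique bracket on $\HH^*_{\sg}(A,A)$ such that
$$[\Psi\rho F,\Psi\rho G]=\Psi\rho[F,G]$$
for all cocycles $F,G\in C_c(E,E)$. Together with the Yoneda product, it makes $\HH^*_{\sg}(A,A)$ a Gerstenhaber algebra.
\end{thm}

Let $K=\Ker\rho$. It is stable under $\partial_1$ and $\partial_2$, and is zero in arity $0$.

\begin{lemma}\label{lem-free}
The complex $(K,\partial_2)$ is exact in every arity $n\geq2$.
\end{lemma}

\begin{proof}
In this proof $E$ is only a graded algebra, and its bimodules are graded. The bar resolution of $E$ contains the subcomplex $E\otimes_AB\otimes_AE$. The quotient $Q$ has the projective terms
$$Q_n=E\otimes(E^{\otimes n}/A^{\otimes n})\otimes E,\qquad Q_0=0,$$
and $(K,\partial_2)$ is the complex $\Hom_{E^e}(Q,E)$.

Since $E$ is projective over $A$ on both sides, $E\otimes_AB\otimes_AE$ is a resolution of $E\otimes_AE$. By the long exact homology sequence, $\cdots\to Q_2\to Q_1$ is a projective resolution of
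$$J:=\Ker(E\otimes_AE\to E).$$
So the cohomology of $(K,\partial_2)$ in arity $n\geq1$ is $\Ext^{n-1}_{E^e}(J,E)$.

The bimodule $J$ is the bimodule of relative differentials (cf.\ \cite[Section 2]{CQ}): through $x\mapsto x\otimes1-1\otimes x$, bimodule maps $J\to M$ correspond to derivations $E\to M$ vanishing on $A$. Such a derivation is determined by its value on $\eps$, and this value is arbitrary. Hence $J$ is free of rank one, and its higher Ext groups vanish.
\end{proof}

\begin{prop}\label{prop-res}
The map $\rho$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We show that $K$ is acyclic. Let $F\in K$ be a nonzero homogeneous cocycle, and let $F_n$ be its component of highest arity. Then $\partial_2F_n=0$. If $n\geq2$, Lemma \ref{lem-free} gives $G\in K$ of arity $n-1$ with $\partial_2G=F_n$, and all components of $F-\partial G$ have arity less than $n$. After finitely many steps we may assume that $F$ has arity one, say $F(sx)=s\xi(x)$.

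The equation $\partial_2F=0$ now says that $\xi$ is a graded derivation of $E$, and $\partial_1F=0$ says that $[d,\xi]=0$. Since $\xi$ vanishes on $A$, we get $d\xi(\eps)=\pm\xi(1)=0$. Let $\eta$ be the derivation with $\eta(A)=0$ and $\eta(\eps)=\eps\,\xi(\eps)$. The derivation $[d,\eta]$ vanishes on $A$, and its value on $\eps$ is $d(\eps\,\xi(\eps))=\xi(\eps)$. Hence $[d,\eta]=\xi$. Thus $F$ is the coboundary of the cochain $sx\mapsto s\eta(x)$, which lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Propositions \ref{prop-sg} and \ref{prop-res}, $\Psi\rho$ is an isomorphism of graded algebras from $H^*(C_c(E,E))$ to $\HH^*_{\sg}(A,A)$. Its source is a Gerstenhaber algebra by Theorem \ref{thm-classical}.
\end{proof}

\begin{cor}
The quotient functor induces a morphism of Gerstenhaber algebras $\HH^*(A,A)\to\HH^*_{\sg}(A,A)$.
\end{cor}

\begin{proof}
This map is induced by $\Psi$ on the subcomplex $C_c(A,A)$, which is the usual Hochschild complex of $A$. Since $\rho$ is surjective with acyclic kernel, any two cocycles $f,g\in C_c(A,A)$ lift to cocycles $F,G\in C_c(E,E)$. As $f$ and $g$ take their values in $A$, we have $\rho(F\{G\})=f\{g\}$ and $\rho(G\{F\})=g\{f\}$. Hence $\rho[F,G]=[f,g]$.
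\end{proof}

\begin{rem}
Finite arity is essential. Regarding $\eps$ as a cochain of arity zero, we have $\partial\eps=1-\theta$ for a cocycle $\theta$ of arity one. In the full Hochschild complex of $E$, the unit is therefore the coboundary of $\eps\cup(1+\theta+\theta\cup\theta+\cdots)$. This series does not belong to $C_c(E,E)$.
\end{rem}

\section{Gerstenhaber bracket on cochains with values in syzygies}\label{sec-compare}

We now show that the bracket of Theorem \ref{thm-main} is given by the formula of \cite{Wa1}. Let us first recall that formula.

The ideal $(\eps^2)$ of $E$ is stable under $d$, and $\ol E:=E/(\eps^2)$ is the augmented normalized bar resolution. We denote images in $\ol E$ by a bar, and put $\ol\Omega^p:=\Ker(d|_{\ol E^{-p}})$. By the normalization theorem \cite[Section 8.3]{Wei}, the projection $E\to\ol E$ splits as a map of complexes of bimodules. In particular $\Omega^p\to\ol\Omega^p$ has a bimodule section, and the inclusion $\ol\iota_p:A\to\ol E_{(p)}$ is invertible in $\DD_{\sg}(A^e)$. A Hochschild cocycle $\varphi:A^{\otimes m}\to\ol\Omega^p$ thus defines a class
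$$\Phi(\varphi):=\ol\iota_p^{\,-1}\varphi\pi^{-1}\in\HH^{m-p}_{\sg}(A,A).$$
If $f$ is a cocycle with values in $\Omega^p$, then $\Phi(\ol f)=\Psi(f)$.

Put $V=sA$, and identify
$$sE=\bigoplus_{r\geq1}V^{\otimes r},\qquad s(a_0\eps a_1\cdots\eps a_p)=sa_0\otimes\cdots\otimes sa_p.$$
A cochain $A^{\otimes m}\to E^{-p}$ becomes a map $V^{\otimes m}\to V^{\otimes p+1}$ of degree $m-p-1$. For $f:V^{\otimes m}\to V^{\otimes p+1}$ and $g:V^{\otimes n}\to V^{\otimes q+1}$ with $m,n\geq1$, set
\begin{equation}\label{eq-star}
\begin{split}
f*g:={}&\sum_{i=0}^{m-1}(f\otimes\id^{\otimes q})(\id^{\otimes i}\otimes g\otimes\id^{\otimes m-1-i})\\
&+\sum_{i=1}^q(\id^{\otimes i}\otimes f\otimes\id^{\otimes q-i})(g\otimes\id^{\otimes m-1}).
\end{split}
\end{equation}
Define $\varpi:E^{-r}\to\ol\Omega^r$ by $\varpi(x)=\ol{dh(x)}=(-1)^r\,\ol{d(x\otimes1)}$. The Koszul signs in the two sums of (\ref{eq-star}) are $(-1)^{i(n-q-1)}$ and $(-1)^{i(m-p-1)}$. Together with the sign $(-1)^{p+q}$ in $\varpi$, these are exactly the signs in the bullet product of \cite[Section 4]{Wa1}, which is $\varpi(f*g)$. So Wang's bracket is
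\begin{equation}\label{eq-wang}
[\ol f,\ol g]_\bullet=\varpi\big(f*g-(-1)^{(m-p-1)(n-q-1)}g*f\big).
\end{equation}
Here $\ol f$ and $\ol g$ are normalized cochains with values in $\ol\Omega^p$ and $\ol\Omega^q$, and $f,g$ are normalized lifts. The choice of lifts is irrelevant, since a tensor factor $1$ in an interior position of an output is killed either by the other cochain or by $\varpi$.

\begin{thm}\label{thm-compare}
Let $\ol f:A^{\otimes m}\to\ol\Omega^p$ and $\ol g:A^{\otimes n}\to\ol\Omega^q$ be normalized cocycles with $m,n\geq1$. Then $[\ol f,\ol g]_\bullet$ is a cocycle, and
$$\Phi\big([\ol f,\ol g]_\bullet\big)=[\Phi(\ol f),\Phi(\ol g)].$$
Every homogeneous element of $\HH^*_{\sg}(A,A)$ is of the form $\Phi(\ol f)$ for such a cocycle $\ol f$.
\end{thm}

The summands of (\ref{eq-star}) correspond to all the relative positions in which the input of $f$ overlaps the output of $g$. A summand may end with some tensor factors on which neither $f$ nor $g$ acts. Let $f\diamond g$ be the sum obtained by deleting these identity factors from each summand, and put
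$$[f,g]_\diamond:=f\diamond g-(-1)^{(|f|-1)(|g|-1)}g\diamond f.$$
We extend this operation bilinearly to the cochains of $C_c(A,E)$ without a component of arity zero.

We next extend such cochains from $A$ to $E$, following the pattern of \cite[Section 2]{LO}. Think of $x_1\otimes\cdots\otimes x_l\in(sE)^{\otimes l}$ as a word $x_1|\cdots|x_l$ with letters in $V$, divided by bars into nonempty blocks. For $f$ of arity $m\geq1$, define an operator $D_f$ on $\bigoplus_l(sE)^{\otimes l}$ as the sum, over all segments of $m$ consecutive letters, of the following operation:
\begin{center}
erase the bars inside the segment, and apply $f$ to it with the Koszul sign.
\end{center}
Let $\tilde f$ be the component of $D_f$ with values in $sE$. It vanishes in arities greater than $m$, so $\tilde f\in C_c(E,E)$. Grouping the segments by the blocks they meet, we see that
\begin{equation}\label{eq-coder}
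D_f=\sum\id^{\otimes i}\otimes\tilde f\otimes\id^{\otimes j}.
\end{equation}
Evaluation on blocks of one letter gives $\rho\tilde f=f$. For the multiplication $\mu(sa\otimes sa')=s(aa')$ we get $\tilde\mu=b$: a segment inside one block contributes to $b_1$, and a segment across a bar gives $b_2$.

\begin{lemma}\label{lem-lift}
We have $[\tilde f,\tilde g]=\widetilde{[f,g]_\diamond}$. If $f$ is a cocycle, so is $\tilde f$.
\end{lemma}

\begin{proof}
Consider the graded commutator $[D_f,D_g]$. The terms in which $f$ and $g$ act on disjoint segments of the original word cancel in pairs. In every other term of $D_fD_g$, the input of $f$ overlaps the output of $g$. Such a term erases the bars inside a single segment of the original word and applies one summand of $f\diamond g$ to it. Each pair consisting of a summand and a segment occurs once. The same holds for $D_gD_f$, so
$$[D_f,D_g]=D_{[f,g]_\diamond}.$$
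By (\ref{eq-coder}), the component of the left hand side with values in $sE$ is $[\tilde f,\tilde g]$. This proves the first assertion.

In particular, $\partial\tilde f=[\tilde\mu,\tilde f]=\tilde w$ with $w=[\mu,f]_\diamond$. Applying $\rho$ gives $w=\partial f$, and the second assertion follows.
\end{proof}

The next lemma restores the identity factors that we deleted.

\begin{lemma}\label{lem-pad}
Let $u=u_0+\cdots+u_r$ be a homogeneous cocycle of $C_c(A,E)$, where $u_j$ has values in $E^{-j}$. Then $u$ is cohomologous to a cocycle $v$ with values in $\Omega^r$ such that
\begin{equation}\label{eq-pad}
\ol v=\varpi\Big(\sum_{j=0}^ru_j\otimes\id^{\otimes r-j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $I=E\eps+(\eps^2)$. Since $I\eps\subset(\eps^2)$, the map $\varpi$ kills $I$. For the same reason, if a cochain $w$ has values in $I$, so does $w\otimes\id$.

Suppose that $j<r$ and $u_i=0$ for $i<j$. Then $\partial u=0$ gives $du_j=0$, so $u_j=dhu_j$. Replace $u$ by $u-\partial(hu_j)$. This removes $u_j$ and adds $-\partial_2(hu_j)$ to $u_{j+1}$. Apply (\ref{eq-diff}) to $hu_j=(-1)^ju_j\eps$. All terms except the last have values in $E\eps$, and the last is $-u_j\otimes\id$. Hence
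$$-\partial_2(hu_j)\equiv u_j\otimes\id\pmod I,$$
and the replacement does not change the right hand side of (\ref{eq-pad}).

After at most $r$ such steps we reach a cocycle $v$ with values in $E^{-r}$. Then $dv=0$, so $v=dhv$ and $\ol v=\varpi(v)$. This is (\ref{eq-pad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compare}]
Using bimodule sections, lift $\ol f$ and $\ol g$ to normalized cocycles $f$ and $g$ with values in $\Omega^p$ and $\Omega^q$. They are cocycles of $C_c(A,E)$. By Lemma \ref{lem-lift}, $\tilde f$ and $\tilde g$ are cocycles lifting them. Therefore $u:=\rho[\tilde f,\tilde g]=[f,g]_\diamond$ is a cocycle, and
$$[\Phi(\ol f),\Phi(\ol g)]=[\Psi(f),\Psi(g)]=\Psi(u).$$
Apply Lemma \ref{lem-pad} to $u$ with $r=p+q$. Adding identity factors on the right until the output has $p+q+1$ letters turns $f\diamond g$ into $f*g$, and $g\diamond f$ into $g*f$. So (\ref{eq-pad}) reads $\ol v=[\ol f,\ol g]_\bullet$. Thus $[\ol f,\ol g]_\bullet$ is a cocycle, and its image under $\Phi$ is $\Psi(v)=\Psi(u)$.

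Finally, by Proposition \ref{prop-sg} any class of degree $N$ is $\Psi(u)$ for some cocycle $u$. Lemma \ref{lem-pad}, with $r$ large, writes it as $\Phi(\ol v)$ for a cocycle $\ol v$ of arity $N+r\geq1$. This cocycle is cohomologous to a normalized one.
\end{proof}

\begin{rem}
The explicit connecting map of \cite[Section 4]{Wa1} sends $\ol f$ to $-\varpi(f\otimes\id)$. By Lemma \ref{lem-pad}, the identification compatible with this choice of sign is $(-1)^p\Phi$ on cocycles with values in $\ol\Omega^p$. Since the bracket (\ref{eq-wang}) adds the indices $p$ and $q$, Theorem \ref{thm-compare} holds equally for this identification. So the bracket of Theorem \ref{thm-main} is the one defined in \cite{Wa1}, and Theorem \ref{thm-intro} is proved.
\end{rem}

\end{document}
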